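# Magnetization and Spin Correlations in the Boundary Ising Chain at Finite Temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the semi-infinite transverse-field Ising chain at temperature $T$, with a longitudinal field on its first site. We evaluate the local magnetization exactly on the lattice for all values of the couplings. We then prove that it converges to an explicit scaling function of distance, boundary field and bulk mass. At zero mass this proves the formula of Sela and Mitchell and gives their two fitted lattice constants in closed form. For the critical theory we also obtain, by conformal field theory methods, every multi-spin correlation function at arbitrary temperature and boundary field, in terms of finite determinants of one-dimensional integrals.

## I. Introduction

A field applied at the end of a critical Ising chain drives a renormalization group flow from a free to a fixed boundary condition. We study this flow in the model

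$$
H=-\sum_{i\ge0}\left[\sigma^z_i\sigma^z_{i+1}+g\,\sigma^x_i\right]-h_B\sigma^z_0,\qquad g>0,\quad h_B\ge 0, \tag{1}
$$

at temperature $T=1/\beta$. Averages are defined as limits over long chains with a free far end. The bulk is critical at $g=1$.

Chatterjee and Zamolodchikov (CZ) [1] found the magnetization of the critical continuum theory on the half-plane, which corresponds to $T=0$, and on the disk. LeClair, Lesage and Saleur [2] obtained its spatial dependence at $T>0$. Sela and Mitchell (SM) [3] supplied a missing field-dependent factor and compared the result numerically with Eq. (1), fitting two constants. They left open the analytic evaluation of the lattice determinant.

Away from criticality, the magnetization is known at $T=0$. It has a form factor series [4,5], and it obeys a linear differential equation found by Miroshnichenko [6]. Chelkak, Hongler and Mahfouf [7] expressed the magnetization of the classical half-plane model with a boundary field as a Toeplitz plus Hankel determinant.

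Less is known about several spins. CZ noted that multipoint functions obey more complicated equations, which they did not write down. Later work gave energy correlators [5], form factor expansions of the massive two-spin function [8], and the one-point function of a replica twist field [9]. Closed formulas for any number of spins are available at the conformal endpoints of the flow [10].

This paper gives three results which, to our knowledge, are new:

1. an exact evaluation of the lattice magnetization for all $g$, $T$ and $h_B$;
2. its scaling limit with temperature, mass and boundary field all present, including the normalization;
3. all multi-spin functions along the critical flow.

The first two are proved directly from Eq. (1). The third is derived within the continuum theory, on the same footing as Refs. [1–3].

The continuum results are stated in Sec. II. In Sec. III we state the lattice formula and take its scaling limit, and in Sec. IV we prove that formula. The multi-spin functions are derived in Sec. V.

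## II. Extension of earlier results

The result of SM for a continuum boundary field $h$ is

$$
\langle\sigma(x)\rangle=f(\Lambda)\left(\frac{4\pi/\beta}{\sinh t}\right)^{1/8}{}_2F_1\!\left(\tfrac12,\tfrac12;1+\Lambda;X\right),\qquad f(\Lambda)=\sqrt\Lambda\,\frac{\Gamma(\Lambda+\frac12)}{\Gamma(\Lambda+1)}, \tag{2}
$$

where $t=2\pi x/\beta$, $X=(1-\coth t)/2$ and $\Lambda=2\beta h^2$. At $g=1$ they matched it to the lattice through $\langle\sigma_j^z\rangle\simeq c\,\langle\sigma(j/2)\rangle$ and $h^2=c_hh_B^2$. Their fit gave $c\simeq0.729$ and $c_h\simeq0.161$.

### A. Arbitrary bulk mass

Put $\delta=\pi T$ and $n=j+1$, and define

$$
t=n\delta,\qquad \mu=\frac{1-g}{\delta},\qquad \Lambda=\frac{h_B^2}{\delta}.
$$

The scaling limit is $T\to0$ with $t,\mu,\Lambda$ tending to finite values and $t>0$. Both signs of the mass $\mu$ are allowed.

Let $k$ run over $\frac12,1,\frac32,\dots$ in increasing order, and put $\nu_k=(-1)^{2k}$ and $E_k=\sqrt{k^2+\mu^2}$. The letters $p,p'$ denote positive integers. Define

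$$
\Omega(\kappa)=\sqrt\pi\prod_k\left(\frac{E_k+\kappa}{k}\right)^{\nu_k},\qquad \rho_p=\frac{p^2\,\Omega(E_p)^2}{\pi E_p}, \tag{3}
$$

and

$$
\mathcal D_\kappa(t)=\sum_{\mathcal P}\ \prod_{p\in\mathcal P}\frac{\kappa-E_p}{\kappa+E_p}\,\frac{\rho_pe^{-2tE_p}}{2E_p}\prod_{p<p'\in\mathcal P}\left(\frac{E_p-E_{p'}}{E_p+E_{p'}}\right)^2. \tag{4}
$$

The sum is over all finite sets $\mathcal P$ of positive integers, and the empty set contributes 1. We shall prove that it converges absolutely and that, in the scaling limit,

$$
\boxed{\ (\pi T)^{-1/8}\langle\sigma^z_j\rangle\ \longrightarrow\ \mathcal A(\mu)\,\sqrt\Lambda\,\Omega(\Lambda-\mu)\,e^{-t\Delta(\mu)}\,\mathcal D_{\Lambda-\mu}(t).\ } \tag{5}
$$

Here

$$
\Delta(\mu)=\max(0,-\mu)-\frac1\pi\int_0^\infty dv\,\ln\tanh\!\left(\pi\sqrt{v^2+\mu^2}\right),
$$

$$
\mathcal A(\mu)=(2\mu\coth\pi\mu)^{1/4}e^{I/2},\qquad I=\int_0^\infty\frac{dv}{v}\left[s(v)^2-\tfrac14e^{-v}\right],\qquad s(v)=-\sum_k\nu_ke^{-vE_k}.
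$$

The factor $\sqrt\Lambda\,\Omega(\Lambda-\mu)$ extends $f(\Lambda)$ to nonzero mass. The functions $\Delta$ and $\mathcal A$ are bulk quantities, of the kind found by Sachdev [11] for the infinite chain. The series (4) has the structure one expects from the cylinder boundary state [12] and the finite-size spin form factors [13], though our proof uses neither.

Let $\mathcal D_\infty$ be the limit of Eq. (4) as $\kappa\to\infty$, which describes the fixed boundary condition. For every $\mu$, the ratio $Y_\kappa=\mathcal D_\kappa/\mathcal D_\infty$ obeys

$$
Y_\kappa''-2\kappa Y_\kappa'+2(\ln\mathcal D_\infty)''\,Y_\kappa=0, \tag{6}
$$

where primes denote $d/dt$. The fixed-boundary profile thus supplies the only nonconstant coefficient in an equation for the whole flow. This is a finite-temperature counterpart of the equation of Ref. [6].

At $\mu=0$ the series can be summed. Equation (5) then becomes $c$ times Eq. (2), with

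$$
c=2^{-1/12}e^{3\zeta'(-1)/2}\approx0.7365,\qquad c_h=\frac1{2\pi}\approx0.1592, \tag{7}
$$

where $\zeta$ is the Riemann zeta function. The fitted values of SM differ from these by about one percent.

### B. Any number of spins

Now place $N$ spins in the critical continuum theory, at distances $x_k$ and imaginary times $\tau_k$. Here and in Sec. V the index $k$ is an integer label. We take the $\tau_k$ distinct modulo $\beta$; equal times follow by continuity.

For $k=1,\dots,N$, put $w_k=2\pi(\tau_k+ix_k)/\beta$, $t_k=\operatorname{Im}w_k$ and $e_k=1$, and choose a charge $q_k=\pm\frac12$. Introduce images with $w_{k+N}=\bar w_k$, $e_{k+N}=-1$ and $q_{k+N}=-q_k$. With $S(z)=2\sin(z/2)$, define the $2N\times2N$ matrix

$$
M_{kl}=\frac{ie_k}{\Gamma(q_k)}\int_0^\infty dy\,\frac{e^{-\Lambda y}\,(2\sinh\frac y2)^{q_k}}{S(w_k-w_l+ie_ky)}\prod_{m\ne k}\left[\frac{S(w_k-w_m+ie_ky)}{S(w_k-w_m)}\right]^{q_m}. \tag{8}
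$$

Each power in the product is continued from the value 1 at $y=0$. Diagonal entries with $q_k=-\frac12$ have a $y^{-3/2}$ singularity and are taken as Hadamard finite parts. The result is

$$
\boxed{\ \Big\langle\prod_{k=1}^N\sigma(x_k,\tau_k)\Big\rangle^2=\prod_{k=1}^N\left(\frac{\pi}{4\beta\sinh t_k}\right)^{1/4}\sum_{q_1,\dots,q_N}\ \prod_{k<l\le N}\left|\frac{S(w_k-w_l)}{S(w_k-\bar w_l)}\right|^{2q_kq_l}\det M.\ } \tag{9}
$$

For $h>0$ the correlator is the positive root, by Griffiths' inequality.

As $\Lambda\to\infty$ we have $M_{kl}=\Lambda^{-q_k}[\delta_{kl}+O(1/\Lambda)]$. Hence $\det M\to1$, and the known fixed-boundary formula [10] remains. For $N=1$, Eq. (9) reduces to Eq. (2), as we verify in Sec. V B.

## III. Determination of the scaling function

We first state the lattice solution, whose proof is given in Sec. IV. Let

$$
F(x)=\frac{\tanh\beta\sqrt x}{\sqrt x},\qquad \varepsilon(z)=(1-gz)(1-g/z),\qquad b=\frac{1-h_B^2}{g}.
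$$

Define $z_k=e^{-\theta_k}$ by $2\sqrt g\,\sinh(\theta_k/2)=\delta E_k$. Then $0<z_k<\min(g,1/g)$, $z_k=O(k^{-2})$, and

$$
\varepsilon(z)+\delta^2k^2=\frac g{z_k}(1-z_kz)(1-z_k/z).
$$

The product formula $F(x)=\beta\prod_k[1+x/(\delta k)^2]^{\nu_k}$ therefore gives

$$
F(\varepsilon(z))=G\,W(z)W(1/z),\qquad W(z)=\prod_k(1-z_kz)^{\nu_k}, \tag{10}
$$

where $\ln G$ is the mean of $\ln F(\varepsilon(z))$ over the unit circle. For $|z|\le1$,

$$
\ln W(z)=\sum_{m\ge1}\frac{s_mz^m}{m},\qquad s_m=-\sum_k\nu_kz_k^m,\qquad 0\le s_m\le z_{1/2}^m. \tag{11}
$$

For all $j\ge0$ and all values of the couplings, the magnetization is

$$
\langle\sigma_j^z\rangle=\frac{h_B\,G^n\,W(b)}{\sqrt{W(1)W(-1)}}\,\exp\Big(\sum_{m\ge1}\frac{s_m^2}{2m}\Big)\sum_{\mathcal P}\prod_{p\in\mathcal P}u_p\prod_{p<p'\in\mathcal P}\left(\frac{z_p-z_{p'}}{1-z_pz_{p'}}\right)^2, \tag{12}
$$

$$
u_p=\frac{z_p-b}{1-bz_p}\;\frac{\delta^3p^2\,G\,W(z_p)^2}{2\pi g\sinh^2\theta_p}\;z_p^{2n}.
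$$

We take the scaling limit factor by factor. Note that $\theta_k/\delta\to E_k$ and $(1-b)/\delta\to\Lambda-\mu>-E_{1/2}$.

*The factor $G^n$.* The mean of $\ln\sqrt\varepsilon$ over the circle is $\ln\max(1,g)$. In the mean of $\ln\tanh\beta\sqrt\varepsilon$, put $z=e^{i\delta v}$ with $0\le v\le\pi/\delta$. Then $\beta\sqrt\varepsilon\to\pi\sqrt{v^2+\mu^2}$, and $\beta\sqrt\varepsilon\ge2\sqrt g\,v$. Dominated convergence gives $G^n\to e^{-t\Delta}$. In particular $G\to1$.

*The factors $W$.* Evaluating Eq. (10) at $z=\pm1$ gives

$$
\delta\,GW(1)^2=\frac{\tanh\pi\mu}{\mu}=\Omega(0)^2,\qquad GW(-1)^2\to\tfrac12 .
$$

Hence $[W(1)W(-1)]^{-1/2}\sim(2\delta\mu\coth\pi\mu)^{1/4}$.

Next, let $z$ be real with $(1-z)/\delta\to\kappa>-E_{1/2}$, and write

$$
\ln\frac{W(z)}{W(1)}=\sum_k\nu_k\ln\left(1+\frac{1-z}{e^{\theta_k}-1}\right).
$$

This series alternates and its terms decrease in modulus. Each tail is bounded by its first term, so the limit may be taken termwise. Therefore

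$$
\sqrt\delta\,W(z)\to\Omega(\kappa), \tag{13}
$$

and in particular $h_BW(b)\to\sqrt\Lambda\,\Omega(\Lambda-\mu)$.

*The exponential.* The same alternating-series argument shows that $s_m\to s(v)$ when $m\delta\to v>0$. We also need control at small $m\delta$. Regard $\phi(k)=e^{-m\theta_k}$ as a function of real $k\ge0$. Then

$$
|\phi(0)-2s_m|=\Big|\sum_{i\ge0}\left[\phi(i)-2\phi(i+\tfrac12)+\phi(i+1)\right]\Big|\le\frac12\int_0^\infty|\phi''|\,dk .
$$

The derivative $\theta'=d\theta_k/dk$ equals $\delta/\sqrt g$ times the product of $k/E_k$ and $1/\cosh(\theta_k/2)$. Both factors are monotone with values in $[0,1]$. Thus $0\le\theta'\le\delta/\sqrt g$ and $\int|\theta''|\,dk\le2\delta/\sqrt g$.

Since $\phi''=(m^2\theta'^2-m\theta'')\phi$, we get $\int|\phi''|\,dk\le3m\delta/\sqrt g$. Also $0\le1-\phi(0)\le m\delta|\mu|/\sqrt g$. Together these give $|s_m-\frac12|\le Cm\delta$, with $C$ bounded in the scaling limit.

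This bound and Eq. (11) allow dominated convergence in the Riemann sum

$$
\sum_{m\ge1}\frac{s_m^2-\frac14e^{-m\delta}}{m}\ \longrightarrow\ I .
$$

As $\sum_me^{-m\delta}/m=-\ln(1-e^{-\delta})$, the exponential in Eq. (12) is asymptotic to $\delta^{-1/8}e^{I/2}$.

*The series.* By Eq. (13), each term tends to the corresponding term of $\mathcal D_{\Lambda-\mu}(t)$. We bound the factors in $u_p$ as follows.

- We have $g\sinh^2\theta_p\ge\delta^2p^2$.
- Because $s_m\ge0$, we have $\delta GW(z_p)^2\le\delta GW(1)^2\le\pi$.
- The modulus of $(z_p-b)/(1-bz_p)$ is at most 1 for $|b|\le1$. For $b>1$ it is largest at $p=1$, where it has a finite limit.
- We have $e^{\theta_p}\ge1+\delta p/\sqrt g$, so $z_p^{2n}\le(1+tp/\sqrt g)^{-2}$.

Hence $|u_p|\le C'/p^2$ uniformly. The pair factors are at most 1, and

$$
\sum_{\mathcal P}\prod_{p\in\mathcal P}\frac{C'}{p^2}=\prod_p\left(1+\frac{C'}{p^2}\right)<\infty .
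$$

So Eq. (4) converges absolutely and is the limit of the lattice series. Multiplying the four limits proves Eq. (5).

### A. Dependence on the boundary field

The function $\mathcal D_\kappa$ has simple poles at $\kappa=-E_p$, coming from the sets that contain $p$. At such a pole, each other element $p'$ of the set carries the factor

$$
\frac{E_p+E_{p'}}{E_p-E_{p'}}\left(\frac{E_p-E_{p'}}{E_p+E_{p'}}\right)^2=\frac{E_p-E_{p'}}{E_p+E_{p'}} .
$$

This is its factor in $\mathcal D_{E_p}$, to which only sets without $p$ contribute. Consequently

$$
\operatorname*{Res}_{\kappa=-E_p}Y_\kappa=-\rho_pe^{-2tE_p}\,Y_{E_p}. \tag{14}
$$

Expanding Eq. (4) at large $\kappa$ gives

$$
Y_\kappa=1+\kappa^{-1}(\ln\mathcal D_\infty)'+O(\kappa^{-2}). \tag{15}
$$

Equation (6) now follows by the standard argument for reflectionless potentials [14]. Truncate Eq. (4) to $p\le P$, which preserves Eqs. (14) and (15), and let $R_\kappa$ be the left side of Eq. (6). It is rational in $\kappa$ and vanishes at infinity by Eq. (15). Differentiating Eq. (14) in $t$ shows that $R_\kappa$ obeys the same residue relation. Therefore

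$$
R_\kappa=-\sum_{p\le P}\frac{\rho_pe^{-2tE_p}R_{E_p}}{\kappa+E_p}.
$$

Setting $\kappa=E_{p'}$ gives a homogeneous linear system for the $R_{E_p}$. It has only the zero solution, because $\rho_p>0$ and the matrix $1/(E_p+E_{p'})$ is positive definite. Thus $R_\kappa=0$. The series (4) converges locally uniformly for $\operatorname{Re}t>0$, so we may let $P\to\infty$. This proves Eq. (6).

### B. Summation at the critical point

At $\mu=0$ we have $E_p=p$ and $\Delta=\frac18$. Euler's product for the gamma function gives

$$
\Omega(\kappa)=\frac{\Gamma(\kappa+\frac12)}{\Gamma(\kappa+1)},\qquad \rho_p=p\left[\frac{(\frac12)_p}{p!}\right]^2 .
$$

In particular $\sqrt\Lambda\,\Omega(\Lambda)=f(\Lambda)$.

Expand $Y_\kappa$ in powers of $\xi=e^{-2t}$. The constant term is 1. Every other coefficient is rational in $\kappa$, vanishes at infinity, and has only simple poles, at negative integers. Equation (14) gives the residues of each coefficient in terms of lower ones, so these properties determine $Y_\kappa$ uniquely.

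The function ${}_2F_1(\frac12,\frac12;1+\kappa;X)$, with $X=-\xi/(1-\xi)$, has an expansion of the same kind. Its residue at $\kappa=-p$ is

$$
\frac{(-1)^{p-1}(\frac12)_p^2}{(p-1)!\,p!}\,X^p\,{}_2F_1(p+\tfrac12,p+\tfrac12;p+1;X)=-\rho_p\,\xi^p\,{}_2F_1(\tfrac12,\tfrac12;1+p;X),
$$

where we used Euler's transformation and $X/(1-X)=-\xi$. This is Eq. (14), so the function equals $Y_\kappa$.

Equation (15) then gives $(\ln\mathcal D_\infty)'=X/4$. Since $\mathcal D_\infty\to1$ at large $t$, we have $\mathcal D_\infty=(1-\xi)^{-1/8}$. Equation (5) becomes

$$
(\pi T)^{-1/8}\langle\sigma_j^z\rangle\to\mathcal A(0)\,f(\Lambda)\,(2\sinh t)^{-1/8}\,{}_2F_1(\tfrac12,\tfrac12;1+\Lambda;X). \tag{16}
$$

It remains to find $\mathcal A(0)=(2/\pi)^{1/4}e^{I/2}$. Here $s(v)=1/(e^{v/2}+1)$. With $\eta(\lambda)=(1-2^{1-\lambda})\zeta(\lambda)$,

$$
\int_0^\infty v^{\lambda-1}s(v)^2\,dv=2^\lambda\,\Gamma(\lambda)\,[\eta(\lambda)-\eta(\lambda-1)].
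$$

Subtracting $\Gamma(\lambda)/4$ and letting $\lambda\to0$ yields

$$
I=\tfrac14\ln2+\eta'(0)-\eta'(-1)=\tfrac12\ln\pi+\tfrac1{12}\ln2+3\zeta'(-1).
$$

Hence $\mathcal A(0)=2^{7/24}e^{3\zeta'(-1)/2}$. Comparing Eqs. (16) and (2) gives $c=2^{-3/8}\mathcal A(0)$ and $2\beta h^2=\beta h_B^2/\pi$, which is Eq. (7).

As an independent check, this value of $c$ implies the bulk correlator $c^2(j/2)^{-1/4}=2^{1/12}e^{3\zeta'(-1)}j^{-1/4}$. That is the known ground-state result [15].

## IV. Exact solution on the lattice

### A. Construction of the determinant

The reduction to a determinant follows Refs. [3,7]. Take $L$ sites, add a spin at site $-1$, and replace $h_B\sigma_0^z$ by $h_B\sigma^z_{-1}\sigma^z_0$. The operator $\sigma^z_{-1}$ is conserved, and a global spin flip exchanges its two sectors. The original magnetization therefore equals $\langle\sigma^z_{-1}\sigma^z_j\rangle$.

Introduce the Majorana operators

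$$
\alpha_l=\Big(\prod_{i=-1}^{l-2}\sigma_i^x\Big)\sigma^y_{l-1}\quad(0\le l\le L),\qquad \gamma_l=\Big(\prod_{i=-1}^{l-1}\sigma_i^x\Big)\sigma^z_l\quad(0\le l<L).
$$

They satisfy $i\alpha_l\gamma_l=\sigma^z_{l-1}\sigma^z_l$ and $i\alpha_{l+1}\gamma_l=-\sigma_l^x$. Thus $H=-i\sum D_{ll'}\alpha_l\gamma_{l'}$, where the nonzero entries of $D$ are $D_{00}=h_B$, $D_{ll}=1$ for $l\ge1$, and $D_{l+1,l}=-g$.

A singular value decomposition of $D$ splits $H$ into independent modes. It gives

$$
\langle i\alpha_l\gamma_{l'}\rangle=[D\,F(D^{\mathsf T}D)]_{ll'},\qquad \langle\alpha_l\alpha_{l'}\rangle=\langle\gamma_l\gamma_{l'}\rangle=\delta_{ll'} .
$$

Apply Wick's theorem to $\sigma^z_{-1}\sigma^z_j=\prod_{l<n}i\alpha_l\gamma_l$. The result is the leading $n\times n$ minor of $DF(D^{\mathsf T}D)$; we denote such minors by $\det_n$. Since $D$ is lower triangular, it contributes only the factor $h_B$.

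As $L\to\infty$, the matrix $D^{\mathsf T}D$ converges strongly to the bounded tridiagonal operator $J\ge0$ with entries

$$
J_{ll}=1+g^2-gb\,\delta_{l0},\qquad J_{l,l+1}=J_{l+1,l}=-g .
$$

Because $F$ is continuous on $[0,\infty)$, we obtain

$$
\langle\sigma^z_j\rangle=h_B\,{\det}_nF(J). \tag{17}
$$

### B. Evaluation of the determinant

We use the method of Basor and Ehrhardt [16] for identities of Borodin–Okounkov–Geronimo–Case type, and give the steps for the operator at hand.

Suppose first that $|b|<1$, so that the spectrum of $J$ lies in $[(1-g)^2,(1+g)^2]$. Put $r(z)=(b-z)/(1-bz)$. For any continuous function $\phi$,

$$
\phi(J)_{ll'}=\oint_{|z|=1}\frac{dz}{2\pi iz}\,\phi(\varepsilon(z))\left[z^{l-l'}+r(z)z^{l+l'+1}\right]. \tag{18}
$$

This holds for $\phi=1$ because $r$ is analytic in the disk. The sequence $z^{-l'}+r(z)z^{l'+1}$ solves the eigenvalue equation of $J$ with eigenvalue $\varepsilon(z)$, including at $l'=0$. So Eq. (18) extends to polynomials, and then to continuous $\phi$ by approximation.

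Let $\mathsf L$ be the lower triangular Toeplitz matrix with $\mathsf L_{l+m,l}=s_m/m$ for $m\ge1$. Then $e^{\mathsf L}$ is the Toeplitz matrix of $W(z)$ and has unit diagonal. Equations (10) and (18) give

$$
G\,e^{\mathsf L^{\mathsf T}}F(J)^{-1}e^{\mathsf L}=1+K,\qquad K_{ll'}=\oint\frac{dz}{2\pi i}\,r(z)\,\frac{GW(z)^2}{F(\varepsilon(z))}\,z^{l+l'} . \tag{19}
$$

The entries of $K$ decay exponentially in $l+l'$, so $K$ is trace class. Let $K_n$ be its restriction to $l,l'\ge n$. Triangularity of $e^{\mathsf L}$ and Jacobi's identity for complementary minors yield

$$
{\det}_nF(J)=G^n\,{\det}_n\!\left[(1+K)^{-1}\right]=G^n\,\frac{\det(1+K_n)}{\det(1+K)} . \tag{20}
$$

*The denominator.* By Eq. (18), the operator $\mathsf N=\ln[F(J)/G]$ equals $\mathsf L+\mathsf L^{\mathsf T}+\mathsf H$, where

$$
\mathsf H_{ll'}=\oint\frac{dz}{2\pi i}\,r(z)\ln W(1/z)\,z^{l+l'}
$$

is trace class. The identity $r(z)/(1-z^2)=b/(1-bz)-z/(1-z^2)$ gives

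$$
\operatorname{tr}\mathsf H=\ln W(b)-\tfrac12\ln[W(1)W(-1)].
$$

The commutator $[\mathsf L^{\mathsf T},\mathsf L]$ is also trace class, with trace $\sum_ms_m^2/m$.

Now put $\mathsf U(\lambda)=e^{\lambda\mathsf L^{\mathsf T}}e^{-\lambda\mathsf N}e^{\lambda\mathsf L}$, so that $\mathsf U(0)=1$ and $\mathsf U(1)=1+K$. Then

$$
\frac{d}{d\lambda}\ln\det\mathsf U=\operatorname{tr}\left(e^{\lambda\mathsf N}\mathsf L^{\mathsf T}e^{-\lambda\mathsf N}-\mathsf L^{\mathsf T}-\mathsf H\right)=-\lambda\operatorname{tr}[\mathsf L^{\mathsf T},\mathsf L]-\operatorname{tr}\mathsf H .
$$

Integration from 0 to 1 gives

$$
\frac1{\det(1+K)}=\frac{W(b)}{\sqrt{W(1)W(-1)}}\exp\Big(\sum_m\frac{s_m^2}{2m}\Big). \tag{21}
$$

*The numerator.* Shrink the contour in Eq. (19) to the small curves around the origin on which $|\varepsilon(z)|=\delta^2(P+\frac12)^2$, with integer $P\to\infty$. On these curves $1/F=O(|z|^{-1/2})$, so their contribution vanishes.

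The poles crossed are the points $z_p$. The residue of $1/F(x)$ at $x=-\delta^2p^2$ is $-2\delta^3p^2/\pi$, and $\varepsilon'(z_p)=g(1-z_p^2)/z_p^2$. Hence

$$
K_{n+l,n+l'}=\sum_pu_p\,(1-z_p^2)\,z_p^{l+l'} .
$$

This sum converges in trace norm, since $u_p=O(p^{-2})$. It follows that

$$
\det(1+K_n)=\det_{p,p'}\left[\delta_{pp'}+\frac{u_p(1-z_p^2)}{1-z_pz_{p'}}\right].
$$

Expanding in principal minors and using Cauchy's determinant formula gives the series in Eq. (12). Together with Eqs. (17), (20) and (21), this proves Eq. (12) for $-1<b<\min(1,1/g)$.

Finally, divide Eq. (12) by $h_B$ and fix $g$ and $T$. The left side is real analytic for all $b<1/g$, because $J\ge0$ and $F$ is analytic near $[0,\infty)$. The right side is also analytic there, because its only possible singularities lie at $b=1/z_k>1/g$. Equation (12) therefore holds for every $h_B>0$. At $h_B=0$ both sides vanish.

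## V. Determination of the multi-spin functions

This section works in the critical continuum theory. We rescale the circumference to $2\pi$; restoring units multiplies each spin by $(2\pi/\beta)^{1/8}$. We rely on two published results.

The first is the CZ boundary condition [1] on the real axis,

$$
(\partial+i\Lambda)\psi=(\bar\partial-i\Lambda)\bar\psi. \tag{22}
$$

The second is the bosonization of two independent copies of the model [17]. The complex fermions

$$
\Psi=\frac{\psi^{(1)}+i\psi^{(2)}}{\sqrt2}=e^{i\varphi},\qquad \bar\Psi=\frac{\bar\psi^{(1)}+i\bar\psi^{(2)}}{\sqrt2}=e^{i\bar\varphi}
$$

again obey Eq. (22), and

$$
\sigma^{(1)}\sigma^{(2)}=\frac{V_{1/2}+V_{-1/2}}{\sqrt2},\qquad V_q=e^{iq(\varphi-\bar\varphi)} .
$$

The squared spin correlator is therefore $2^{-N/2}\sum_qZ_\Lambda$, where $Z_\Lambda=\langle\prod_{k\le N}V_{q_k}(w_k,\bar w_k)\rangle$. For the fixed boundary condition the boson obeys a Dirichlet condition, and

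$$
Z_\infty=\prod_{k\le N}(2\sinh t_k)^{-1/4}\prod_{k<l\le N}\left|\frac{S(w_k-w_l)}{S(w_k-\bar w_l)}\right|^{2q_kq_l}\ \propto\prod_{k<l\le2N}S(w_k-w_l)^{q_kq_l}.
$$

Equation (9) thus follows once we show that

$$
Z_\Lambda=Z_\infty\det M. \tag{23}
$$

We compare the logarithmic derivatives of the two sides and then fix the constant.

Choose one of the $2N$ points, $w_k$, and lower its chiral charge from $q_k$ to $q_k-1$. Insert $\Psi(z)$ into this modified correlator if $\operatorname{Im}z>0$. If $\operatorname{Im}z<0$, insert $\bar\Psi$ with antiholomorphic coordinate $z$. Call the result $U(z)$.

Near $w_l$ with $l\neq k$, the function $U$ is $(z-w_l)^{q_l}$ times an analytic function. Near $w_k$, the free-boson operator product gives, up to a constant phase,

$$
U(z)=(z-w_k)^{q_k-1}\left[Z_\Lambda+q_k^{-1}(z-w_k)\,\partial_kZ_\Lambda+\dots\right], \tag{24}
$$

where $\partial_k=\partial/\partial w_k$. The state at infinity is the vacuum, so $U$ is antiperiodic at large $|\operatorname{Im}z|$ and decays there.

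Following CZ, define $\chi=(\partial_z\pm i\Lambda)U$ in the upper and lower half-cylinder, respectively. By Eq. (22), $\chi$ is analytic across the real axis. Let

$$
\Phi(z)=\prod_{l=1}^{2N}S(z-w_l)^{q_l},\qquad \omega_l(z)=\frac{\Phi(z)}{S(z-w_l)} .
$$

The $2N$ charges sum to zero, so $\Phi$ tends to nonzero constants at both ends. The ratio $\chi/\Phi$ is then meromorphic, antiperiodic and decaying. It has a double pole at $w_k$ and at most simple poles at the other $w_l$. By Liouville's theorem,

$$
\chi\ \propto\ -\partial_k\omega_k+\sum_la_l\,\omega_l \tag{25}
$$

for some coefficients $a_l$ independent of $z$.

Write $C_{kl}=\frac12\cot\frac12(w_k-w_l)$. Matching the two leading orders at $w_k$ in Eqs. (24) and (25) gives

$$
\partial_k\ln Z_\Lambda=a_k-ie_k\Lambda+(q_k-1)\sum_{l\ne k}q_lC_{kl}. \tag{26}
$$

To eliminate $a_k$, introduce the $2N$ integrals along vertical rays

$$
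\Pi_m[\omega]=\int_{w_m}^{w_m+ie_m\infty}dz\,e^{ie_m\Lambda(z-w_m)}\,\omega(z).
$$

All endpoint exponents are half-integers. The finite part is therefore one half of a loop integral around the ray, and neither integration by parts nor differentiation in $w_m$ produces endpoint terms.

For $\omega=\chi$ the integrand is the $z$-derivative of $e^{ie_m\Lambda(z-w_m)}U(z)$. Thus $\Pi_m[\chi]=0$ for every $m$, and Eq. (25) gives

$$
\Pi_m[\partial_k\omega_k]=\sum_la_l\,\Pi_m[\omega_l].
$$

For $l\ne k$, partial fractions give

$$
\partial_k\omega_l=q_kC_{kl}\,\omega_l-\frac{q_k\,\omega_k}{S(w_k-w_l)} .
$$

We can now differentiate $\det\Pi=\det(\Pi_m[\omega_l])$ column by column. This is the device used for determinants of hypergeometric integrals [18]. Including the derivative of the exponential in row $k$, we find

$$
\partial_k\det\Pi=\Big(a_k-ie_k\Lambda+q_k\sum_{l\ne k}C_{kl}\Big)\det\Pi. \tag{27}
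$$

Up to a constant, row $m$ of $\Pi$ is row $m$ of $M$ multiplied by $\prod_{l\ne m}S(w_m-w_l)^{q_l}$. Hence

$$
\partial_k\ln\det\Pi=\partial_k\ln\det M+\sum_{l\ne k}(q_k+q_l)C_{kl}.
$$

Combining this with Eqs. (26) and (27), we obtain

$$
\partial_k\ln Z_\Lambda=\partial_k\ln\det M+\sum_{l\ne k}q_kq_lC_{kl}=\partial_k\ln(Z_\infty\det M).
$$

This holds for all $2N$ coordinates. So Eq. (23) holds up to a locally constant factor.

### A. Normalization

Keep the $\tau_k$ fixed and move all spins together far from the boundary. To leading order they create the state $|V_Q\rangle$, where $Q=\sum_{k\le N}q_k$. The ratio $Z_\Lambda/Z_\infty$ then tends to a number $B_Q$. It is the overlap of this state with the boundary state at $\Lambda$, divided by the same overlap at $\Lambda=\infty$, with both boundary states normalized on the vacuum.

We have $B_0=1$ and $B_{-Q}=B_Q$. The large-distance limit of Eq. (2) gives $B_{1/2}=f(\Lambda)^2$.

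For $Q\geq0$, the state $|V_{Q+1}\rangle$ is obtained from $|V_Q\rangle$ by adding one left-moving and one right-moving fermion with mode number $Q+\frac12$. By Eq. (22), this pair multiplies the overlap ratio by $(\Lambda-Q-\frac12)/(\Lambda+Q+\frac12)$; see also Ref. [12]. Solving the recursion gives

$$
B_Q=\frac{\Gamma(\Lambda+\frac12)^2}{\Gamma(\Lambda+\frac12+Q)\,\Gamma(\Lambda+\frac12-Q)} . \tag{28}
$$

This limit does not depend on the relative positions. In evaluating $\det M$ we may therefore also send all differences $|t_k-t_l|$ to infinity.

Take $\Lambda>N$. At large $y$ the integrands in Eq. (8) are uniformly $O(e^{-(\Lambda-N/2)y})$, so the limit can be taken inside the integrals. The off-diagonal entries tend to zero.

In a diagonal entry, each ratio of sines tends to $e^{-y/2}$ if $w_m$ lies farther out than $w_k$ on the same half-cylinder, and to $e^{y/2}$ otherwise. Let $Q_k$ be the total charge of the points farther out. Then

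$$
M_{kk}\to\frac1{\Gamma(q_k)}\int_0^\infty dy\,e^{-(\Lambda+\frac12+Q_k)y}(1-e^{-y})^{q_k-1}=\frac{\Gamma(\Lambda+\frac12+Q_k)}{\Gamma(\Lambda+\frac12+Q_k+q_k)} .
$$

The product telescopes on each half-cylinder, and the total is exactly Eq. (28), which is nonzero for $\Lambda>N$. The undetermined factor is therefore 1. At finite temperature both sides of Eq. (23) are analytic in $\Lambda>0$, so the restriction $\Lambda>N$ can be removed. This completes the derivation of Eq. (9).

### B. Check for a single spin

For $N=1$ and $q_1=q$, the substitution $v=e^{-y}$ turns Eq. (8) into Euler integrals:

$$
M_{11}=\frac{\Gamma(\Lambda+\frac12)}{\Gamma(\Lambda+\frac12+q)}\,{}_2F_1(q,q;\Lambda+\tfrac12+q;X),
$$

$$
M_{12}=\frac{q\,\Gamma(\Lambda+\frac12)}{2\sinh t\;\Gamma(\Lambda+\frac32+q)}\,{}_2F_1(q+1,q+1;\Lambda+\tfrac32+q;X).
$$

The entries $M_{22}$ and $M_{21}$ follow from $q\to-q$. Put $y_0(X)={}_2F_1(-\frac12,-\frac12;\Lambda;X)$ and use $(2\sinh t)^{-2}=-X(1-X)$. For $q=\pm\frac12$ this gives

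$$
\det M=f(\Lambda)^2\,{}_2F_1(\tfrac12,\tfrac12;1+\Lambda;X)\left[y_0-4X(1-X)\frac{d^2y_0}{dX^2}\right].
$$

By the hypergeometric equation, the bracket equals $4\Lambda\,dy_0/dX={}_2F_1(\frac12,\frac12;1+\Lambda;X)$. Equation (9) thus gives the square of Eq. (2), in agreement with the lattice result (16).

## VI. Conclusions

We have evaluated the magnetization of the boundary Ising chain exactly at all couplings and temperatures, Eq. (12), and proved its scaling limit on both sides of the quantum critical point, Eq. (5). The zero-mass case settles the question left open by Sela and Mitchell and fixes their two lattice constants. At the critical point, Eq. (9) extends their one-spin function to any number of spins.

Convergence of the lattice correlators to Eq. (9) has been proved here only for $N=1$. For $N\ge2$ the formula is a result of the continuum theory. A lattice proof for several spins, and an extension of Eq. (9) to nonzero mass, remain open.
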